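\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Average Size Formula\\[4pt]
for Self-conjugate $(s,t)$-Core Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 6mm

\begin{abstract}
Chen, Huang and Wang proved that for coprime $s$ and $t$, the
self-conjugate $(s,t)$-core partitions have average size
$\frac{(s+t+1)(s-1)(t-1)}{24}$, as Armstrong, Hanusa and Jones had
conjectured. Other proofs were found by Johnson and by V.~Wang. We give a
short proof that assumes no result on simultaneous cores. The cores are
encoded by weakly increasing sequences, and the average follows from two
uses of the fact that all parts of a random weak composition have the same
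mean.
\end{abstract}

\noindent {\bf Keywords:} $(s,t)$-core partition, self-conjugate partition,
beta-set, weak composition

\noindent {\bf AMS Classification:} 05A17, 05A15

\section{Introduction}

In this paper, we use the symmetry of weak compositions to give a short
derivation of the average size of a self-conjugate $(s,t)$-core partition.

The size $|\lambda|$ of a partition $\lambda$ is the sum of its parts. We
say that $\lambda$ is a $t$-core if $t$ is not among its hook lengths, and
an $(s,t)$-core if neither $s$ nor $t$ is. Let $s$ and $t$ be coprime.
Anderson \cite{And} found that there are $\frac{1}{s+t}\binom{s+t}{s}$ such
cores. Ford, Mai and Sze \cite{FMS} matched the self-conjugate ones with
lattice paths in a $\lfloor s/2\rfloor\times\lfloor t/2\rfloor$ rectangle,
and Olsson and Stanton \cite{OS} showed that the maximum size is
$(s^2-1)(t^2-1)/24$.

The following theorem was conjectured by Armstrong, Hanusa and Jones
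\cite{AHJ} and first proved by Chen, Huang and Wang \cite{CHW}.

\begin{thm}\label{main}
For coprime positive integers $s$ and $t$, the self-conjugate $(s,t)$-cores
have average size
\[
\frac{(s+t+1)(s-1)(t-1)}{24}.
\]
\end{thm}

The proof in \cite{CHW} combines the bijection of Ford, Mai and Sze, the
theorem of Olsson and Stanton, and a containment theorem of Vandehey
\cite{Van}, and then evaluates weighted sums over lattice paths by a
two-variable recurrence. Johnson \cite{Joh} viewed the cores as lattice
points in a simplex and used Ehrhart theory to prove Theorem~\ref{main},
together with the same formula for all $(s,t)$-cores. V.~Wang \cite{Wan}
reproved both results by evaluating the sums directly in Johnson's
coordinates. Higher moments in the self-conjugate case were studied by Wang,
Wang and Yang \cite{WWY}. For arbitrary $(s,t)$-cores, Even-Zohar \cite{EZ}
expressed the size through subword counts and obtained its limiting
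distribution.

Our encoding is the abacus description used by Johnson and by V.~Wang,
written in the partial sums $a_1\le\cdots\le a_m$ of their coordinates. It
is not new, but we derive it in full. The simplification lies in the
averaging. The size involves only $\sum ia_i$ and $\sum a_i^2$. The first
sum is linear in the gaps of the sequence, the second is linear in its
multiplicities, and both the gaps and the multiplicities form a uniformly
random weak composition. Hence no recurrence, generating function, binomial
identity or Ehrhart theory is needed. None of the theorems above is used,
and we do not even need to know the number of cores.

\section{Proof of the formula for self-conjugate $(s,t)$-cores}

In this section, we encode the cores, compute their sizes, and take the
average. We start by recalling the classical description of cores by
beta-sets; see \cite[Section 2.7]{JK}. Let $H=\Z+\frac12$, and for a
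partition $\lambda$, padded with zeros, put
\[
B(\lambda)=\{\lambda_i-i+\tfrac12 : i\ge 1\}.
\]
Call a subset of $H$ \emph{balanced} if it is bounded above and contains
exactly one of $b$ and $-b$ for each $b\in H$.

\begin{lem}\label{beta}
The map $\lambda\mapsto B=B(\lambda)$ is a bijection from self-conjugate
partitions to balanced sets. The size of $\lambda$ is the sum of $2b$ over
the positive $b\in B$, and $\lambda$ is an $r$-core if and only if
$B-r\subseteq B$.
\end{lem}

\begin{proof}
For any partition $\lambda$ with conjugate $\lambda'$, the sets $B(\lambda)$
and $-B(\lambda')$ are complementary in $H$, as they label the vertical and
the horizontal steps of the boundary of the diagram
\cite[Chapter I, (1.7)]{Mac}. So $B$ is balanced when $\lambda=\lambda'$.
Its positive elements, doubled, are the diagonal hook lengths of $\lambda$,
which add up to $|\lambda|$. Each finite set of positive odd integers arises
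in this way from exactly one self-conjugate partition, and a balanced set is
determined by its positive elements. This gives the bijection.

The sum $\lambda_i+\lambda_j-i-j+1$ of two elements of $B$ is the hook
length of $(i,j)$ if this cell is in the diagram, and is negative otherwise.
Thus $\lambda$ is an $r$-core if and only if $b\in B$ implies $r-b\notin B$,
that is, $b-r\in B$.
\end{proof}

Since $s$ and $t$ are coprime and play symmetric roles, we may take $s$ odd.
The case $s=1$ is trivial, so write
\[
s=2m+1,\qquad n=\lfloor t/2\rfloor,
\]
with $m\ge1$. The residue classes of $H$ modulo $s$ are
$R_i=it+\frac s2+s\Z$, where $i\in\Z/s\Z$. Given integers
$x_i\equiv it\pmod s$ for $i\in\Z/s\Z$, define $B_x\subseteq H$ by
\[
B_x\cap R_i=\{b\in R_i: b<x_i\}
=\{x_i-\tfrac s2,\ x_i-\tfrac{3s}2,\ \ldots\}.
\]
Let $\mathcal{P}$ be the set of integer sequences $a=(a_1,\ldots,a_m)$ with
$0\le a_1\le\cdots\le a_m\le n$.

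The next lemma is a form of the bijection of Ford, Mai and Sze \cite{FMS}.
Up to a shift, the $x_i$ form the $s$-set of Fayers \cite{Fay}, and the
inequalities in the proof are those of Johnson \cite{Joh}.

\begin{lem}\label{bij}
There is a bijection $\Phi$ from $\mathcal{P}$ to the self-conjugate
$(s,t)$-cores such that $B(\Phi(a))=B_x$, where
\begin{equation}\label{xa}
x_0=0,\qquad x_i=-x_{-i}=it-sa_i\quad(1\le i\le m).
\end{equation}
\end{lem}

\begin{proof}
A balanced set is bounded above and contains all sufficiently negative
elements of $H$. So if it is closed under subtracting $s$, it equals $B_x$
for a unique $x$. Conversely, every $B_x$ is bounded above and closed under
subtracting $s$. By Lemma~\ref{beta}, it remains to find the $x$ for which
$B_x$ is balanced and $B_x-t\subseteq B_x$.

Since $-R_{-i}=R_i=R_{i+1}-t$, the sets $H\setminus(-B_x)$ and $B_x-t$ have
the same form as $B_x$, with $x_i$ replaced by $-x_{-i}$ and by $x_{i+1}-t$,
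respectively. The two conditions are therefore
\[
x_{-i}=-x_i\qquad\text{and}\qquad x_{i+1}-t\le x_i\qquad\text{for all } i.
\]
The first says that \eqref{xa} holds for some integers $a_1,\ldots,a_m$.
Given this, the inequalities for $i$ and $-i-1$ coincide, so only
$0\le i\le m$ need be considered. For $0\le i<m$ they read
$0\le a_1\le\cdots\le a_m$. For $i=m$ we have $x_{m+1}=x_{-m}=-x_m$, and the
inequality reads $2a_m\le t$, that is, $a_m\le n$.
\end{proof}

For example, Table~\ref{ex} lists the six self-conjugate $(5,4)$-cores,
whose average size is~$5$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$(a_1,a_2)$ & $(0,0)$ & $(0,1)$ & $(0,2)$ & $(1,1)$ & $(1,2)$ & $(2,2)$\\
$(x_1,x_2)$ & $(4,8)$ & $(4,3)$ & $(4,-2)$ & $(-1,3)$ & $(-1,-2)$ & $(-6,-2)$\\
\midrule
$\Phi(a)$ & $(6,3,3,1,1,1)$ & $(2,2)$ & $(2,1)$ & $(1)$ & $\emptyset$ & $(4,1,1,1)$\\
$|\Phi(a)|$ & $15$ & $4$ & $3$ & $1$ & $0$ & $7$\\
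\bottomrule
\end{tabular}
\caption{The bijection $\Phi$ for $s=5$ and $t=4$}
\label{ex}
\end{table}

We next read off the size of $\Phi(a)$. The result is the quadratic formula
of Garvan, Kim and Stanton \cite{GKS} in the present coordinates, and it is
equivalent to the size formula in \cite{CHW}. A telescoping sum gives it
directly, constant term included.

\begin{lem}\label{size}
For $a\in\mathcal{P}$, we have
\begin{equation}\label{sizeeq}
|\Phi(a)|=\frac{(s^2-1)(t^2-1)}{24}-2t\sum_{i=1}^m ia_i+s\sum_{i=1}^m a_i^2.
\end{equation}
\end{lem}

\begin{proof}
Let $r_i$ be the integer in $[-m,m]$ congruent to $x_i$ modulo $s$. If
$x_i\le r_i$, then $B_x\cap R_i$ has no positive element. Otherwise its
positive elements are $r_i+\frac s2,\ r_i+\frac{3s}2,\ \ldots,\
x_i-\frac s2$, and since
\[
2b=\frac{(b+s/2)^2-(b-s/2)^2}{s},
\]
their doubles add up to $(x_i^2-r_i^2)/s$. Passing from $i$ to $-i$ negates
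both $x_i$ and $r_i$. Hence, in the sum for the size in Lemma~\ref{beta},
the classes $R_i$ and $R_{-i}$ together contribute $(x_i^2-r_i^2)/s$ for
$1\le i\le m$, while $R_0$ contributes nothing. The $r_i$ for $i\in\Z/s\Z$
are distinct, so $|r_1|,\ldots,|r_m|$ is a permutation of $1,\ldots,m$. Thus
\[
|\Phi(a)|=\frac1s\sum_{i=1}^m\bigl((it-sa_i)^2-i^2\bigr).
\]
Expanding and using $\sum_{i=1}^m i^2=s(s^2-1)/24$ gives \eqref{sizeeq}.
\end{proof}

It remains to average the two sums in \eqref{sizeeq}. A weak composition of
$N$ into $k$ parts is a $k$-tuple of nonnegative integers with sum $N$.
Permuting the parts preserves the set of such tuples, so under the uniform
distribution each part has mean $N/k$. This familiar observation takes the
place of the lattice path identities in \cite{CHW}.

\begin{lem}\label{mean}
If $a$ is chosen uniformly from $\mathcal{P}$, then
\[
\E\sum_{i=1}^m ia_i=\frac{mn(2m+1)}{6}
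\qquad\text{and}\qquad
\E\sum_{i=1}^m a_i^2=\frac{mn(2n+1)}{6}.
\]
\end{lem}

\begin{proof}
Recording the gaps $a_1,\ a_2-a_1,\ \ldots,\ n-a_m$ is a bijection from
$\mathcal{P}$ to the weak compositions of $n$ into $m+1$ parts. So each gap
has mean $n/(m+1)$. As $a_i$ is the sum of $i$ gaps, the first expectation
is $\frac{n}{m+1}\sum_{i=1}^m i^2$.

Recording how often each of $0,1,\ldots,n$ occurs in $a$ is a bijection from
$\mathcal{P}$ to the weak compositions of $m$ into $n+1$ parts. So each
value occurs $m/(n+1)$ times on average, and the second expectation is
$\frac{m}{n+1}\sum_{j=0}^n j^2$.
\end{proof}

The average size can now be written down.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas~\ref{bij}, \ref{size} and \ref{mean}, and since $2m+1=s$, the
average size is
\[
\frac{(s^2-1)(t^2-1)}{24}-\frac{sm}{6}\cdot n(2t-2n-1).
\]
Whether $t=2n$ or $t=2n+1$, we have $n(2t-2n-1)=t(t-1)/2$. The average is
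therefore
\[
\frac{(s^2-1)(t^2-1)-st(s-1)(t-1)}{24}=\frac{(s+t+1)(s-1)(t-1)}{24}.
\qedhere
\]
\end{proof}

\end{document}
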